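\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.3cm]{geometry}

\begin{document}
\title{\bf Spin-Flip Corrections to Nonleptonic $B^{\ast}_{(s)}\to M_1M_2$ $(M=D$, $D_s$, $\pi$, $K)$ Weak Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing predictions for the nonleptonic weak decays of $B^*_{(s)}$ mesons rest on model wave functions. In this paper the $B^*_{(s)}\to M_1M_2$ amplitudes are obtained from $B_{(s)}$ amplitudes by calculating the contribution in which the $b$-quark spin is reversed. For two light mesons this contribution is of leading power. We show, to all orders in $\alpha_s$, that the vertex terms of QCD factorization are unchanged while hard spectator scattering changes sign. This gives the tree amplitudes at next-to-next-to-leading order. The $B^*\to\pi,K$ form factors $A_0$ are fixed by the $B\to\pi,K$ tensor form factors. For a recoiling $D$ meson, the ${\cal O}(\alpha_s)$ and ${\cal O}(1/m_b)$ corrections are given in closed form, and $A_0^{B^*\to D}(0)=0.58\pm0.03$ is found. Fifteen $b\to c$ partial widths then follow from measured $B_{(s)}$ rates, for example $\Gamma(\bar B^{*0}\to D^+\pi^-)=(2.8\pm0.4)\times10^{-7}$~eV and $\Gamma(\bar B^{*0}\to D^+D_s^-)=(8.8\pm2.3)\times10^{-7}$~eV. The interference in $B^{*-}\to D^0\pi^-$ is predicted to be constructive, contrary to naive factorization and perturbative QCD estimates.
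\end{abstract}
\noindent{\bf Keywords:} $B^{\ast}$ meson; weak decay; factorization; heavy quark expansion\\
\noindent{\bf PACS numbers:} 13.25.Hw, 12.39.St, 12.39.Hg

\section{Introduction}
Two-body $B$ decays have become a detailed testing ground for QCD. Many rates are known to a few percent, and the factorization formulae for tree amplitudes have reached next-to-next-to-leading order (NNLO). Much less is known about the weak decays of the vector partners $B^*$ and $B_s^*$. These mesons are produced abundantly at the LHC and at the $\Upsilon(5S)$, but they decay almost always by photon emission, and their weak branching fractions are small.

The $B^*_{(s)}\to M_1M_2$ decays were evaluated by Chang, Li, Hu and Han~\cite{CLHH} with naive factorization (NF) and Bauer--Stech--Wirbel (BSW) form factors. They found branching fractions of up to ${\cal O}(10^{-8})$ and a destructive interference in $B^{*-}\to D^0\pi^-$. To judge the higher orders, they assumed that the pattern of QCD corrections in $B\to\pi\pi$ carries over to $B^*$ decays. Later, one-loop vertex corrections were included for $B^*\to DV$~\cite{ChangQCDF}, and the form factors were recalculated in covariant quark models~\cite{Ivanov,CLF}. The perturbative QCD (pQCD) approach was applied in Refs.~\cite{SunDM,SunDD}, where the color-allowed rates change by factors of five to thirteen with the choice of distribution amplitudes. All of these results depend on a hadronic model at leading order.

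Heavy quark spin symmetry~\cite{IW} suggests using $B$ decays as input instead. The symmetry alone is not sufficient. When the recoiling meson is light, the $b$ quark can emit an energetic gluon and reverse its spin with no power suppression. When the recoiling meson is charmed, the first corrections change the rate by about one quarter. In this paper we calculate these effects, with the following results.
\begin{itemize}
\item For light $M_1$ and $M_2$, the leading-power $B^*$ amplitudes follow from the $B$ amplitudes by the all-order rule (\ref{eq:main}). It shows that the assumption of Ref.~\cite{CLHH} fails for spectator scattering.
\item The form factors $A_0^{B^*\to M_1}$ are expressed through $B\to M_1$ form factors, Eqs.~(\ref{eq:A0fT}) and (\ref{eq:ratio}).
\item All fifteen $b\to c$ widths considered in Ref.~\cite{CLHH} are predicted from data.
\end{itemize}
We build on the factorization theorems for $B$ decays~\cite{BBNS,BPRS,BJ,BPS}, and in particular on the argument by which Mantry, Pirjol and Stewart~\cite{MPS} related $B\to D\pi$ to $B\to D^*\pi$.

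Section~2 contains the derivations. The inputs, numerical results and discussion are given in section~3, and section~4 is a summary.

\section{Theoretical Framework}
We use the standard effective Hamiltonian~\cite{BBL} and the coefficients $a_i$, $\alpha_i$ of Ref.~\cite{BN}. The meson $M_1$ takes the spectator quark and $M_2$ is emitted. Unless stated otherwise, $B^{(*)}$ includes $B_s^{(*)}$ and $D$ includes $D_s$. The $B\to M_1$ form factors are the usual $f_+$, $f_0$ and $f_T$. Up to a phase, $A_0$ is defined by
\begin{equation}
q_\mu\langle M_1|\bar q\gamma^\mu\gamma_5b|B^*(\varepsilon)\rangle=2m_{B^*}A_0(q^2)\,\varepsilon\cdot q\,,
\end{equation}
where $q$ is the momentum transfer. An emission amplitude with CKM factor $V$ gives
\begin{equation}\label{eq:widths}
\Gamma(B^*)=\frac{G_F^2|V\alpha^*f_{M_2}A_0|^2}{12\pi}\,p_*^3\,,\qquad
\Gamma(B)=\frac{G_F^2|V\alpha f_{M_2}f_+|^2}{4\pi}\,p^3\,.
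\end{equation}
Here $p_*$ and $p$ are the decay momenta. A star on a coefficient labels the $B^*$ decay and does not mean complex conjugation. The second formula holds if $M_2$ is a vector meson or a pseudoscalar of negligible mass.

In the rest frame of the decaying meson, let $M_1$ move along $+z$, and define $n=(1,0,0,-1)$. Only the state $B^*_0$ with $J_z=0$ can decay into two pseudoscalars. In heavy quark effective theory (HQET) the operator $2S_b^z$ commutes with the leading Lagrangian and interchanges $B$ and $B_0^*$. It acts on the static field $h_v$ as $\Sigma=\gamma_5\gamma^0\gamma^3$. Let $O$ be linear in $h_v$, and let the final state $f$ contain no $b$ quark. Commuting $S_b^z$ through $O$ gives, with a choice of phase,
\begin{equation}\label{eq:spin}
\langle f|O[h_v]|B_0^*\rangle=-\langle f|O[\Sigma h_v]|B\rangle\,.
\end{equation}
If the amplitude is split into the parts with $\Sigma=-1$ and $\Sigma=+1$, this reads
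\begin{equation}\label{eq:updown}
{\cal A}(B)={\cal A}_\downarrow+{\cal A}_\uparrow\,,\qquad {\cal A}(B_0^*)={\cal A}_\downarrow-{\cal A}_\uparrow\,.
\end{equation}
Since $\slashed n=\gamma^0+\gamma^3$ satisfies $\slashed n\gamma^0\gamma^3=\slashed n$, we have
\begin{equation}\label{eq:proj}
\slashed n(1\mp\gamma_5)\,\Sigma=\mp\,\slashed n(1\mp\gamma_5)\,.
\end{equation}
The left-handed current along $n$ therefore contributes only to ${\cal A}_\downarrow$. We call ${\cal A}_\uparrow$ the spin-flip amplitude.

\subsection{Decays with a recoiling light meson}
Let $M_1$ and $M_2$ be light flavor-nonsinglet pseudoscalars. We use the following result of soft-collinear effective theory (SCET)~\cite{BPRS,BJ}, with charm loops treated as short-distance effects as in Ref.~\cite{BBNS}. At leading power and to all orders in $\alpha_s$, the weak Hamiltonian matches onto products of two factors. The first is a bilinear collinear to $M_2$, which decouples and gives the distribution amplitude $\phi_{M_2}$. The second is one of the currents
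\begin{equation}
J_A=\bar\psi\,\slashed n(1-\gamma_5)h_v\,,\qquad
J_B(s)=\bar\psi\,\slashed n\,\slashed{A}_\perp(sn)(1+\gamma_5)h_v\,.
\end{equation}
The fields $\psi$ and $A_\perp$ are the quark and gluon collinear to $M_1$, with Wilson lines understood.

Denote the $B\to M_1$ matrix elements of these currents by $\zeta$ and $\Xi$, and convolutions by $\otimes$. The QCD current $\bar q\slashed n(1-\gamma_5)b$ matches onto the same two currents, so that
\begin{align}
f_+(0)&=C_+^A\zeta+C_+^B\otimes\Xi\,,\label{eq:fplus}\\
\alpha_if_+(0)&=\alpha_i^V\big(C_+^A\zeta+C_+^B\otimes\Xi\big)+\phi_{M_2}\otimes H_i\otimes\Xi\,.\label{eq:fact}
\end{align}
The coefficient $\alpha_i^V$ contains the Born, vertex and penguin-contraction terms. The last term, which we write as $\alpha_i^Sf_+(0)$, is hard spectator scattering.

The kernels $C_+^{A,B}$, $\alpha_i^V$ and $H_i$ do not depend on the initial hadron. Below the hard scale the $b$ quark interacts through the static Lagrangian, and an insertion of its chromomagnetic vertex costs a further factor $1/m_b$. Hence Eq.~(\ref{eq:spin}) applies to $J_A$ and $J_B$. By Eq.~(\ref{eq:proj}), $J_A$ has $\Sigma=-1$. In $J_B$ we may write $\slashed n\slashed A_\perp=-\slashed A_\perp\slashed n$, and Eq.~(\ref{eq:proj}) then gives $\Sigma=+1$. Physically, the transverse gluon carries away one unit of $J_z$.

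Replacing $B$ by $B_0^*$ thus amounts to $\zeta\to\zeta$ and $\Xi\to-\Xi$. The left-hand side of Eq.~(\ref{eq:fplus}) becomes $A_0(0)$, and Eq.~(\ref{eq:fact}) becomes $\alpha_i^*A_0(0)=\alpha_i^VA_0(0)-\alpha_i^Sf_+(0)$. We obtain
\begin{equation}\label{eq:main}
\boxed{\ \alpha_i=\alpha_i^V+\alpha_i^S\quad\Longrightarrow\quad
\alpha_i^*=\alpha_i^V-\frac{f_+(0)}{A_0(0)}\,\alpha_i^S\ }
\end{equation}
to all orders in $\alpha_s$, for every leading-power tree and penguin coefficient. The chirally enhanced terms, such as $r_\chi a_6$, are power corrections and are not covered.

This sign is separate from the kinematic one noted in Ref.~\cite{CLHH}: the factor $\varepsilon\cdot p_{M_2}$ is odd under $M_1\leftrightarrow M_2$. With both signs included, the tree parts of the $\pi\pi$ amplitudes are
\begin{equation}\label{eq:pipi}
{\cal A}(\bar B^{*0}\to\pi^+\pi^-)\propto\alpha_1^*\,,\qquad
\sqrt2\,{\cal A}(B^{*-}\to\pi^-\pi^0)\propto\alpha_1^*-\alpha_2^*\,.
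\end{equation}
The $\pi^0\pi^0$ amplitude vanishes, as Bose symmetry requires.

The same argument determines $A_0$ for any large energy $E$ of $M_1$. The $B\to M_1$ form factors obey~\cite{BY}
\begin{equation}
\frac{m_B}{2E}f_0=C_0^A\zeta+C_0^B\otimes\Xi\,,\qquad
\frac{m_B}{m_B+m_{M_1}}f_T=C_T^A\zeta+C_T^B\otimes\Xi\,,
\end{equation}
with $C_0^A=C_T^A=1$ and $C_0^B=-C_T^B$ at tree level. By the equation of motion, the operator $m_b\,\bar q(1+\gamma_5)b$ has the matrix element $m_B^2f_0$ for $B$ and $2m_BEA_0$ for $B_0^*$. It matches onto $J_A$ and $J_B$, and hence
\begin{equation}
A_0=C_0^A\zeta-C_0^B\otimes\Xi\,.
\end{equation}
When $\zeta$ is eliminated in favor of $f_T$, the coefficient of $\Xi$ is $-(C_0^B+C_T^BC_0^A/C_T^A)$, which vanishes at tree level. With the one-loop ratio $C_0^A/C_T^A$ of Ref.~\cite{BF}, we find
\begin{equation}\label{eq:A0fT}
A_0(q^2)=\frac{m_B\,f_T(q^2,\mu)}{m_B+m_{M_1}}\left[1+\frac{\alpha_s}{3\pi}\Big(2-4L+\ln\frac{\mu^2}{m_b^2}\Big)\right],\qquad
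L=-\frac{x_E\ln x_E}{1-x_E}\,,
\end{equation}
where $x_E=2E/m_B$. The corrections are of order $\alpha_s(m_b)\,\Xi$, $\alpha_s^2$ and $\Lambda/m_b$. Since $\Xi$ starts at order $\alpha_s$, Eq.~(\ref{eq:A0fT}) is complete at first order, including spectator scattering. The $\mu$ dependence of the bracket cancels that of $f_T$.

\subsection{The $B^*\to D$ form factor}
Let $v$ and $v'$ be the meson velocities and $w=v\cdot v'$. We write
\begin{equation}
f_+=K\,{\cal G}(w)\,,\qquad A_0=K^*{\cal G}^*(w)\,,\qquad
K^{(*)}=\frac{m_{B^{(*)}}+m_D}{2\sqrt{m_{B^{(*)}}m_D}}\,.
\end{equation}
The Dirac algebra gives $\slashed q\gamma_5\Sigma=q^0\gamma^3-q^3\gamma^0=-\sqrt{q^2}\,\slashed\epsilon_L$, where $\epsilon_L$ is the longitudinal polarization vector orthogonal to $q$. The current $\bar c\slashed\epsilon_Lb$ projects onto $f_+$. For a static $b$ quark and tree-level matching, Eq.~(\ref{eq:spin}) therefore gives ${\cal G}^*={\cal G}$ at any charm mass. In particular, the ratio has no pure $1/m_c^n$ corrections. At first order,
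\begin{equation}\label{eq:ratio}
{\cal G}^*(w)/{\cal G}(w)=1-\delta_m(w)-\delta_\alpha(w)\,,
\end{equation}
and we now calculate the power correction $\delta_m$ and the radiative correction $\delta_\alpha$.

For $\delta_m$ we use Luke's expansion~\cite{Luke} in the notation of Ref.~\cite{BLPR}, with $\varepsilon_Q=\bar\Lambda/2m_Q$ and $\rho=(m_B-m_D)/(m_B+m_D)$. One has ${\cal G}=h_+-\rho h_-$. Contracting the axial current with $q$ gives
\begin{equation}
{\cal G}^*=\frac{m_D(w+1)h_{A_1}-(m_D-wm_{B^*})h_{A_2}-(wm_D-m_{B^*})h_{A_3}}{m_{B^*}+m_D}\,.
\end{equation}
Because the vector meson now contains the $b$ quark, the $h_{A_i}$ are those of $B\to D^*$ with $\varepsilon_b\leftrightarrow\varepsilon_c$, as in the dispersive analysis of Ref.~\cite{CLN}. Inserting Eqs.~(14) and (15) of Ref.~\cite{BLPR} and dividing by the Isgur--Wise function $\xi$, we get
\begin{align}
{\cal G}/\xi&=1+\varepsilon_c(\hat L_1-\rho\hat L_4)+\varepsilon_b(\hat L_1+\rho\hat L_4)\,,\\
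{\cal G}^*/\xi&=1+\varepsilon_c(\hat L_1-\rho\hat L_4)+\varepsilon_b\big[\hat L_2+(w-1)\hat L_3-\rho\hat L_5+\rho(w+1)\hat L_6\big]\,.
\end{align}
The functions appearing here are
\begin{gather}
\hat L_1=12\hat\chi_3-4(w-1)\hat\chi_2\,,\qquad \hat L_2=-4\hat\chi_3\,,\qquad \hat L_3=4\hat\chi_2\,,\nonumber\\
\hat L_4=2\eta-1\,,\qquad \hat L_5=-1\,,\qquad \hat L_6=-2(1+\eta)/(w+1)\,.
\end{gather}
The $\varepsilon_c$ terms cancel in the ratio, as they must, leaving
\begin{equation}\label{eq:dm}
\delta_m=\varepsilon_b\big[4\rho\,\eta+16\hat\chi_3-8(w-1)\hat\chi_2\big]\,.
\end{equation}

For $\delta_\alpha$ we need the known one-loop vertex~\cite{Neubert} for on-shell quark momenta $k=m_bv$ and $k'=m_cv'$. With $\bar x=1-x$ and $P=xk+\bar xk'$, its Feynman-parameter form is
\begin{equation}
U\gamma^\mu+\frac{\alpha_s}{3\pi}\int_0^1\frac{dx}{P^2}\Big[2m_bm_c\gamma^\mu-4\bar xm_ck^\mu-4xm_bk'^\mu+2(xm_b+\bar xm_c)P^\mu\Big]\,.
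\end{equation}
The axial vertex follows by setting $m_b\to-m_b$ at fixed momenta and multiplying by $\gamma_5$ on the right. The factor $U$ contains the infrared divergences. It depends only on $m_b^2$, $m_c^2$ and $k\cdot k'$, so it cancels in the ratio.

We contract the vector vertex with $\epsilon_L$ and use $\epsilon_L\cdot k=\epsilon_L\cdot k'$. Between $B$ and $D$, the structures $\gamma^\mu$ and $1$ give $\xi\,(v+v')^\mu$ and $\xi\,(w+1)$. We contract the axial vertex with $q$ and use $\slashed q\gamma_5\to-(m_b+m_c)\gamma_5$. In units with $m_b=1$ and $m_c=z$, the difference of the two relative corrections is
\begin{equation}
-\delta_\alpha=\frac{\alpha_s}{3\pi(1+z)}\int_0^1dx\,\frac{T}{P^2}\,,
\end{equation}
where
\begin{align}
T&=-4z(1+z)+4\bar xz\,q\cdot k-4x\,q\cdot k'-2(\bar xz-x)\,q\cdot P+2z(w+1)(x+\bar xz)\nonumber\\
&=2(1+z)P^2+\frac{2z(w+1)}{q^2}\Big[2z(w-1)(1+z)-(1-z)\frac{dP^2}{dx}\Big]\,.
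\end{align}
Here $q^2=2z(w_z-w)$ with $w_z=(z+1/z)/2$. The two integrals needed are
\begin{equation}
\int_0^1\frac{dx}{P^2}=\frac{{\rm arccosh}\,w}{z\sqrt{w^2-1}}\,,\qquad \int_0^1\frac{dx}{P^2}\frac{dP^2}{dx}=-2\ln z\,,
\end{equation}
and they lead to
\begin{equation}\label{eq:da}
\delta_\alpha=\frac{2\alpha_s}{3\pi}\left[(w+1)\frac{g(w_z)-g(w)}{w_z-w}-1\right],\qquad
g(w)=\sqrt{\frac{w-1}{w+1}}\;{\rm arccosh}\,w\,.
\end{equation}
Two limits check this result. At $z=w=1$ it gives the familiar axial correction $1-2\alpha_s/3\pi$. For $z\to0$ at fixed $2zw=x_E$ it gives $1+(\alpha_s/3\pi)(2-2L)$, which is the ratio $C_0^A/C_+^A$ of Ref.~\cite{BF}.

\subsection{The $b\to c$ decay widths}
It remains to treat the nonfactorizable terms. For each mode we choose a measured partner decay and write
\begin{equation}\label{eq:R}
\Gamma(B^*\to M_1M_2)=\tfrac13\,R\;\Gamma(B\to{\rm partner})\,.
\end{equation}

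\begin{itemize}
\item $B^*\to DP$ decays with $P=\pi,K$. The partner is $B\to DP$, and we take $z$ along the $D$ meson.

The leading operators contain the heavy quarks only through $\bar h_{v'}\slashed n(1\mp\gamma_5)h_v$, in singlet or octet form. Their coefficients are $C_L$ and $C_R$, with $C_R={\cal O}(\alpha_s(m_b))$. The color-allowed amplitudes are proportional to $C_L+C_R$ for $B\to DP$ and to $C_L-C_R$ for $B\to D^*P$~\cite{BPS,MPS}. By Eqs.~(\ref{eq:updown}) and (\ref{eq:proj}), the $B^*\to DP$ amplitude is proportional to $C_L-C_R$. Thus $a_1(B^*\to DP)=a_1(B\to D^*P)$ to all orders, and
\begin{equation}\label{eq:RDP}
R_{DP}=\Big(\frac{p_*}{p}\Big)^3\Big(\frac{A_0}{f_+}\Big)^2\left|\frac{a_1(B\to D^*P)}{a_1(B\to DP)}\right|^2 .
\end{equation}

The color-suppressed and exchange amplitudes start at order $\Lambda/Q$, where $Q\sim m_b,m_c,E_P$. At this order they are time-ordered products of the same operators with interactions of the light fields~\cite{MPS}. These interactions do not affect $\Sigma$, so the spin-flip part is again proportional to $C_R$. Define
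\begin{equation}
1+c=\frac{{\cal A}(B^-\to D^0P^-)}{{\cal A}(\bar B^0\to D^+P^-)}\,,
\end{equation}
and define $c^*$ in the same way for $B^*$. By isospin, the difference of the two amplitudes is fixed by the color-suppressed decay $\bar B^0\to D^0P^0$. Power corrections to the color-allowed amplitude therefore change $c$ only at relative order $\Lambda/Q$, and
\begin{equation}\label{eq:c}
c^*=c\,\big[1+{\cal O}(\alpha_s(m_b),\Lambda/Q)\big]\,.
\end{equation}
To this accuracy $R_{DP}$ applies to the color-suppressed and mixed modes too.

\item $B^*\to D\bar D$ decays. The partner is $B\to D\bar D^*$, where $\bar D^{(*)}$ contains the $\bar c$ quark.

No collinear factorization theorem is available here, but the amplitudes factorize at large $N_c$~\cite{BGR}. The corrections are ${\cal O}(N_c^{-2})$, or ${\cal O}(N_c^{-1})$ where $W$ exchange contributes. To see that they cancel in the ratio, treat $b$, $c$ and $\bar c$ as heavy~\cite{GKMW}. In two-component notation and for either color structure, the Fierz identity gives
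\begin{equation}
(\bar c_L\gamma^\mu b_L)(\bar q_L\gamma_\mu c_L)\propto(c_L^\dagger\epsilon\,q_L^\dagger)(b_L\epsilon\,c_L)\,.
\end{equation}
Boosts along $z$ are diagonal in the spin, so the last factor creates a $\bar c$ with the same $S^z$ as the $b$. (A rigid spin correlation in $b\to c\bar cs$ was noted, in the small-velocity limit, in Ref.~\cite{BSU}.) Acting with $2S_b^z$ on the initial state is then the same as acting with $2S_{\bar c}^z$ on the final state. Up to a phase, ${\cal A}(B_0^*\to D\bar D)={\cal A}(B\to D\bar D^*)$ at each order in $1/N_c$.

The factorized ratio is therefore corrected only by terms suppressed both by $1/N_c$ and by one of $\Lambda/m_c$, $\alpha_s$ or a penguin coefficient. From Eq.~(\ref{eq:widths}),
\begin{equation}\label{eq:RDD}
R_{D\bar D}=\Big(\frac{p_*}{p}\Big)^3\left[\frac{f_{\bar D}}{f_{\bar D^*}}\,\frac{A_0(m_{\bar D}^2)}{f_+(m_{\bar D^*}^2)}\right]^2\left|1-\frac{r_\chi a_6}{a_1+a_4}\right|^2 .
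\end{equation}
The last factor is the scalar penguin term~\cite{CLHH}, which is absent when a vector meson is emitted.
\end{itemize}

\section{Numerical Results and Discussion}
\subsection{Input parameters}
Meson masses, lifetimes and branching fractions are taken from Ref.~\cite{PDG}. For $b\to c$ transitions we use $z=0.29$, $\varepsilon_b=0.052$ and $\alpha_s=0.26$. The subleading Isgur--Wise functions are linear in $w-1$, with $\hat\chi_3(1)=0$ and the sum-rule ranges of Ref.~\cite{BLPR},
\begin{gather}
\eta(1)=0.62\pm0.2\,,\qquad \eta'=0\pm0.2\,,\nonumber\\
\hat\chi_2(1)=-0.06\pm0.02\,,\qquad \hat\chi_2'=0\pm0.02\,,\qquad \hat\chi_3'=0.04\pm0.02\,.
\end{gather}
They enter only through $\delta_m$, a correction of about $10\%$. For ${\cal G}(w)$ we use the parametrization of Ref.~\cite{CLN} with slope $1.13$~\cite{HFLAV} and ${\cal G}(1)=1.054$~\cite{BLPR}.

The two NNLO coefficients in Eq.~(\ref{eq:RDP}) both have modulus $1.07$~\cite{HKL}. In Eq.~(\ref{eq:RDD}) we take $f_{D_s^*}/f_{D_s}=1.087(20)$ and $f_{D^*}/f_D=1.078(36)$~\cite{LMS}. With $r_\chi\simeq1.5$ and $a_6=-0.04\pm0.01$, the penguin factor in the amplitude is $1.06\pm0.02$. For the light mesons we use $\alpha_s(m_b)=0.22$, $f_T^{B\to\pi}(0)=0.235(17)$~\cite{LMvD} and $f_T^{B\to K}(0)=0.332(24)$~\cite{HPQCD}.

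Uncalculated terms are assigned the following uncertainties at the amplitude level: $3\%$ for second-order terms in Eq.~(\ref{eq:ratio}), $5\%$ for nonfactorizable spin-flip terms in the color-allowed amplitudes, $15\%$ in Eq.~(\ref{eq:A0fT}), and $30\%$ in Eq.~(\ref{eq:c}). These are estimates, not bounds.

The total widths have not been measured. To compare with Refs.~\cite{SunDM,SunDD}, we quote branching fractions for their reference values
\begin{equation}\label{eq:tot}
\Gamma_{tot}(B^{*-})=450~{\rm eV}\,,\qquad\Gamma_{tot}(\bar B^{*0})=150~{\rm eV}\,,\qquad\Gamma_{tot}(\bar B_s^{*0})=100~{\rm eV}\,.
\end{equation}
The partial widths are independent of this choice.

\subsection{Numerical results}
The factors entering $R$ are listed in Table~\ref{tab:R}. They vary with the flavor of the mesons by much less than the uncertainty, so one value of $R$ is used for each class. The widths and branching fractions are given in Table~\ref{tab:BR}.

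\begin{table}[t]\small\centering
\caption{The factors in Eqs.~(\ref{eq:RDP}) and (\ref{eq:RDD}). The recoils $w_*$ and $w$ refer to the $B^*$ decay and its partner, and $k_w=K^*{\cal G}(w_*)/[K{\cal G}(w)]$.}\label{tab:R}
\vspace{0.3cm}
\begin{tabular}{ccccccccc}\hline\hline
Mode&$w_*$&$w$&$\delta_\alpha$&$\delta_m$&$k_w$&$A_0/f_+$&$(p_*/p)^3$&$R$\\\hline
$D^+\pi^-$&1.599&1.588&0.040&0.096(26)&0.992&0.857&1.033&$0.76\pm0.10$\\
$D^+D_s^-$&1.405&1.363&0.037&0.085(23)&0.964&0.846&1.210&$0.82\pm0.12$\\\hline\hline
\end{tabular}
\end{table}

\begin{table}[t]\footnotesize\centering
\renewcommand{\arraystretch}{1.2}\setlength{\tabcolsep}{4pt}
\caption{Partial widths and branching fractions. The relative error of $\Gamma$ is that of ${\cal B}$. Our ${\cal B}$ and the pQCD values use Eq.~(\ref{eq:tot}). The pQCD ranges span three sets of distribution amplitudes, and blank entries are not compared. The NF ranges include a variation of $\Gamma_{tot}$. For the entries marked $\dagger$ only the sum of the $D\bar D^*$ and $D^*\bar D$ rates is used: we take half of it, as in the factorized heavy quark limit, with an extra $20\%$ error. The $D_s^+K^-$ input is from Ref.~\cite{FM}.}\label{tab:BR}
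\vspace{0.3cm}
\begin{tabular}{lccccccc}\hline\hline
Decay mode&Class&${\cal B}({\rm partner})$&$\Gamma\,[10^{-8}\,{\rm eV}]$&Unit&${\cal B}$&NF~\cite{CLHH}&pQCD~\cite{SunDM,SunDD}\\\hline
$B^{*-}\to D^0D^-$&T,P&$3.9(5)\times10^{-4}$&4.3&$10^{-10}$&$0.95\pm0.18$&0.6--3.7&0.12--0.77\\
$\bar B^{*0}\to D^+D^-$&T,P&$3.1(7)\times10^{-4}\,{}^\dagger$&3.6&$10^{-10}$&$2.4\pm0.6$&1.5--9.7&0.39--2.3\\
$B^{*-}\to D^0D_s^-$&T,P&$7.6(1.6)\times10^{-3}$&83&$10^{-9}$&$1.9\pm0.5$&2--10&0.31--1.9\\
$\bar B^{*0}\to D^+D_s^-$&T,P&$7.4(1.6)\times10^{-3}$&88&$10^{-9}$&$5.9\pm1.5$&4--27&0.94--5.7\\
$\bar B_s^{*0}\to D_s^+D^-$&T,P&$3.9(8)\times10^{-4}$&4.6&$10^{-10}$&$4.6\pm1.1$&1.4--8.6&1.2--6.3\\
$\bar B_s^{*0}\to D_s^+D_s^-$&T,P&$7.0(1.6)\times10^{-3}\,{}^\dagger$&82&$10^{-9}$&$8.2\pm2.2$&4--24&3.0--15\\\hline
$\bar B^{*0}\to D^+\pi^-$&T&$2.51(8)\times10^{-3}$&28&$10^{-9}$&$1.84\pm0.25$&2--13&0.28--2.2\\
$\bar B^{*0}\to D^+K^-$&T&$2.05(8)\times10^{-4}$&2.3&$10^{-10}$&$1.50\pm0.21$&1.5--9.8&0.20--1.7\\
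$\bar B_s^{*0}\to D_s^+\pi^-$&T&$2.98(14)\times10^{-3}$&33&$10^{-9}$&$3.3\pm0.5$&0.8--4.6&\\
$\bar B_s^{*0}\to D_s^+K^-$&T&$1.94(21)\times10^{-4}$&2.1&$10^{-10}$&$2.1\pm0.4$&1.4--8.7&\\\hline
$B^{*-}\to D^0\pi^-$&T,C&$4.61(10)\times10^{-3}$&47&$10^{-9}$&$1.04\pm0.26$&0.6--3.9&0.06--0.66\\
$B^{*-}\to D^0K^-$&T,C&$3.64(15)\times10^{-4}$&3.7&$10^{-11}$&$8.2\pm2.3$&5--29&0.42--5.4\\\hline
$\bar B^{*0}\to D^0\pi^0$&C&$2.67(9)\times10^{-4}$&2.9&$10^{-11}$&$20^{+14}_{-10}$&2--11&0.40--0.72\\
$\bar B^{*0}\to D^0\bar K^0$&C&$5.5(4)\times10^{-5}$&0.60&$10^{-12}$&$40^{+28}_{-21}$&2--15&0.22--0.97\\
$\bar B_s^{*0}\to D^0K^0$&C&$4.3(9)\times10^{-4}$&4.7&$10^{-11}$&$47^{+34}_{-26}$&2--15&\\\hline\hline
\end{tabular}
\end{table}

We comment on these results in turn.
\begin{enumerate}
\item[(1)] Equations~(\ref{eq:A0fT}) and (\ref{eq:ratio}) give
\begin{equation}
A_0^{B^*\to D}(0)=0.58\pm0.03\,,\quad A_0^{B^*\to\pi}(0)=0.22\pm0.04\,,\quad A_0^{B^*\to K}(0)=0.29\pm0.05\,.
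\end{equation}
The BSW values~\cite{CLHH} are $0.71$, $0.34$ and $0.39$. For $B^*\to D$, the corrections $\delta_\alpha$ and $\delta_m$ have the same sign, and together they lower the rate by $25\%$ from the symmetry limit.

\item[(2)] For $\pi\pi$, the leading-power NNLO coefficients are~\cite{BJ,Bell,BHL}
\begin{align}
\alpha_1^V&=1.058+0.038i\,,&\alpha_1^S&=-(0.048+0.027i)\,r_{sp}/0.445\,,\nonumber\\
\alpha_2^V&=0.010-0.127i\,,&\alpha_2^S&=+(0.163+0.051i)\,r_{sp}/0.445\,,
\end{align}
where $r_{sp}$ is the normalization of spectator scattering defined in Ref.~\cite{BHL}. With $\kappa=(r_{sp}/0.445)\,f_+(0)/A_0(0)$, which is of order one, Eq.~(\ref{eq:main}) gives
\begin{align}
\alpha_1^*&=1.058+0.038i+\kappa\,(0.048+0.027i)\,,\nonumber\\
\alpha_2^*&=0.010-0.127i-\kappa\,(0.163+0.051i)\,.
\end{align}
In $B$ decays, spectator scattering largely compensates the vertex correction to $\alpha_2$, and Ref.~\cite{CLHH} assumed the same for $B^*$. In fact the two corrections add. For $\kappa=1$ one has $\alpha_2^*=-0.15-0.18i$, whereas $\alpha_2=0.17-0.08i$ for $r_{sp}=0.445$. The squared tree amplitude of $B^{*-}\to\pi^-\pi^0$ in Eq.~(\ref{eq:pipi}) is then $2.3$ times larger than it would be with the $B$-decay coefficients. The omitted twist-three term has size $0.07$ in $\alpha_2$~\cite{BHL}, too small to reverse the sign of ${\rm Re}\,\alpha_2^*$ at $\kappa=1$.

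\item[(3)] The color-allowed widths have uncertainties of $14$--$27\%$. The modes $\bar B_s^{*0}\to D_s^+D_s^-$ and $\bar B^{*0}\to D^+D_s^-$ remain the largest, and their errors are dominated by the $B$-decay input. The $\bar B^{*0}\to D^+\pi^-$ width is less than half of the NF value. Part of the reduction comes from $A_0$. The rest reflects the known deficit of the measured $B\to D\pi$ rate relative to factorization~\cite{Bordone}, which Eq.~(\ref{eq:R}) carries over to $B^*$. If that deficit came from an unexpectedly large spin-flip power correction, our $5\%$ allowance would not cover it.

\item[(4)] Equation~(\ref{eq:c}) predicts
\begin{equation}\label{eq:Rc}
\frac{\Gamma(B^{*-}\to D^0\pi^-)}{\Gamma(\bar B^{*0}\to D^+\pi^-)}=|1+c^*|^2=1.7\pm0.4\,,
\end{equation}
where the data give $|1+c|=1.30$ and $|c|=0.46$. The inputs of Ref.~\cite{CLHH} give $0.76$ for this ratio, and the pQCD results~\cite{SunDM} give $0.6$--$0.9$.

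The disagreement with NF has a simple origin. In the NF color-suppressed term the $b$ quark turns into a left-handed quark moving along the pion, so this term belongs to ${\cal A}_\uparrow$ and changes sign. However, it scales as $f_DA_0^{B^*\to\pi}/(f_\pi A_0^{B^*\to D})\sim(\Lambda/Q)^2$, one power below the leading color-suppressed amplitude, which keeps its sign. Numerically the NF term need not be negligible: it is $|c_\uparrow|=0.127$ with the inputs of Ref.~\cite{CLHH}. Even if all of it is added with the least favorable phase, Eq.~(\ref{eq:updown}) gives
\begin{equation}
|1+c^*|^2\ge\big(|1+c|-2|c_\uparrow|\big)^2=1.1\,.
\end{equation}
The same mechanism puts the central value for $\bar B^{*0}\to D^0\pi^0$ more than 25 times above the pQCD results.

\item[(5)] We have not improved the total widths, and the branching fractions scale as $1/\Gamma_{tot}$. Conversely, a measured weak branching fraction would now determine the total width, for instance through
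\begin{equation}
\Gamma_{tot}(\bar B^{*0})=\frac{(2.8\pm0.4)\times10^{-7}~{\rm eV}}{{\cal B}(\bar B^{*0}\to D^+\pi^-)}\,.
\end{equation}

\item[(6)] The eleven $b\to u\bar cq$ modes of Ref.~\cite{CLHH} involve the emission of a heavy meson and lie outside Eq.~(\ref{eq:main}). For them we improve only the form factor, through Eq.~(\ref{eq:A0fT}). They are estimated to have branching fractions below $10^{-10}$. The charmless modes are similarly rare, so a direct test of Eq.~(\ref{eq:main}) is remote.
\end{enumerate}

\section{Summary}
We have studied the $B^*_{(s)}\to M_1M_2$ weak decays by calculating the spin-flip terms that distinguish them from $B_{(s)}$ decays. For light final states, hard spectator scattering changes sign to all orders at leading power. This gives the NNLO tree amplitudes and ties $A_0$ to the tensor form factor of $B$ decays. For a recoiling charmed meson, the first radiative and power corrections to $A_0/f_+$ are given by Eqs.~(\ref{eq:dm}) and (\ref{eq:da}). With measured $B_{(s)}$ rates they yield fifteen partial widths in which no model wave function is used. For the reference total widths, the largest branching fractions are $(8.2\pm2.2)\times10^{-9}$ for $\bar B_s^{*0}\to D_s^+D_s^-$ and $(5.9\pm1.5)\times10^{-9}$ for $\bar B^{*0}\to D^+D_s^-$. The ratio in Eq.~(\ref{eq:Rc}) separates the heavy quark expansion from the NF and pQCD estimates.

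\end{document}
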